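# Happer Degeneracy for Many Spins and for Every Integer Spin

Claude

*Autonomous unpublished manuscript*

## Abstract

A spin 1 coupled to a spin $K$ has a $(2K+1)$-fold level at one special magnetic field. We extend this degeneracy, and its hidden $SU(2)$ symmetry, in two directions. For $N$ spins 1 coupled to a central spin $K$, we find every degenerate joint level of the $N$ conserved charges. Such a level exists for exactly $N+1$ sets of couplings, given by zeros of Laguerre Wronskians, and its multiplicity is always $2K+1$. For every integer spin $S$, we exhibit an anisotropic two-spin Hamiltonian with a level of multiplicity exactly $2K+1$. We also classify the large degeneracies of the axially anisotropic exchange model in a field, and show that for $S\ge3$ this Hamiltonian is the only one.

## 1 Introduction

A level shared by many sectors of a conserved quantity points to a symmetry, even when none is visible in the Hamiltonian. A well-known example is

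$$H=hS_z+\mathbf K\cdot\mathbf S,\qquad S=1, \tag{1}$$

which models spin relaxation in alkali-metal vapors [2]. Let $m$ be the eigenvalue of the total spin component $G_z$. As Happer found, at $h=K+1/2$ the energy $-1/2$ occurs for $m=-K-1$ and for $m=-K+1,\dots,K$. Yuzbashyan, Happer, Altshuler and Shastry [1] constructed an $SU(2)$ that acts irreducibly on these $2K+1$ states, and asked what is special about $S=1$.

Later work related the degeneracy to a Yangian [3], realized it with the spin 1 built from two spins 1/2 [4], and computed its Chern numbers [5]. Gubser and Bradley [6] explained it through the commutator and anticommutator of the Hamiltonians at fields $\pm h$. For integer $S>1$ they observed only an approximate degeneracy, near the energy $-S(S+1)/4$, and asked for a modified Hamiltonian in which it is exact. To our knowledge, no such Hamiltonian and no many-spin version of the degeneracy has been published. We supply both.

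Throughout, $K\ge1/2$, $\alpha=2K+1$ and $\sigma=S(S+1)$, and all parameters are real.

First, put $\mathbf S_0=\mathbf K$ at $z_0=0$ and spins $\mathbf S_1,\dots,\mathbf S_N$ at distinct nonzero points $z_j$. The Gaudin charges [7]

$$H_j=hS_j^z+\sum_{k\ne j}\frac{\mathbf S_j\cdot\mathbf S_k}{z_j-z_k},\qquad j=0,\dots,N,$$

commute and add up to $hG_z$. The many-spin form of (1) is the central spin Hamiltonian

$$H=H_1+\dots+H_N=h\sum_{j=1}^N S_j^z+\sum_{j=1}^N\frac{\mathbf K\cdot\mathbf S_j}{z_j}. \tag{2}$$

A *joint level* is a common eigenspace of $H_1,\dots,H_N$, with $H_0$ left out. In terms of Laguerre polynomials, define

$$\Omega_{p,q}=AB+AB'-A'B,\qquad A(x)=L_p^{(2K-1)}(x),\quad B(x)=L_q^{(2K-1)}(-x). \tag{3}$$

**Theorem 1.** Let $h>0$ and $S_1=\dots=S_N=1$. All joint levels are simple unless the numbers $2hz_j$ are the zeros of $\Omega_{p,q}$ with $p+q=N$. This polynomial has $p$ positive and $q$ negative zeros, all simple. At these couplings:

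- exactly one joint level is degenerate, and its multiplicity is $2K+1$;
- its states have $m=-K-p$, $\;m=-K+1,\dots,K-1$, and $m=K+q$;
- on this level $H_j=-1/(2z_j)$ and $H=h(q-p)/(2K+1)$.

The case $(p,q)=(1,0)$ is Happer's. For $q=0$ the numbers $2hz_j$ are the zeros of $L_N^{(2K)}$. The case $(1,1)$ gives $H=\sqrt{K(K+1)}\,(S_1^z+S_2^z)+\mathbf K\cdot(\mathbf S_1-\mathbf S_2)$.

Second, we return to two spins and allow anisotropy.

**Theorem 2.** For every integer $S\ge1$ and every $K$, the kernel of

$$H_*=\sqrt2\,(K_xS_x+K_yS_y)+(K_z+K+\tfrac12)S_z+\tfrac12(S_x^2+S_y^2) \tag{4}$$

has dimension exactly $2K+1$. With $n=K+m$, there is one zero mode in each sector such that

$$-S\le n\le\min(2K,\,4K-S),\qquad n+S\ \text{is even whenever } n<S. \tag{5}$$

**Theorem 3.** Let $S\ge1/2$, $\Delta^2\ne1$, $h\ne0$, and

$$H=K_xS_x+K_yS_y+\Delta K_zS_z+DS_z^2+hS_z. \tag{6}$$

Suppose an eigenvalue $E$ has multiplicity greater than $2S+1$. Then $S$ is an integer, $\Delta\ne0$, $D=(\Delta^2-1)/(2\Delta)$, $E=-\sigma/(4\Delta)$, and one of the following holds:

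- (a) $S=1$ and $h=\pm\Delta(K+\frac12)$;
- (b) $\Delta^2=\frac12$ and $h=\pm\Delta(K+\frac12)$;
- (c) $S=2$, $\Delta^2=3/(8K+6)$ and $h=\pm\Delta(2K+3)/6$.

Conversely, in each case $E$ is an eigenvalue in every sector $|m|\le K-S$.

For $K>2S$ this is therefore an exact classification. Case (b) is (4), up to rotations and an affine change of the energy.

Our tools are known. They are the description of Gaudin spectra by differential equations [8], the Duistermaat–Grünbaum criterion for trivial monodromy [9], and Darboux–Crum transformations [10]. The polynomials (3) belong to the theory of exceptional Laguerre polynomials [11, 12], and the potentials we meet are of the type studied in [13]. The new step is to recognize the Happer degeneracy as trivial monodromy, with $m$ as the spectral parameter.

Section 2 turns this observation into a criterion for arbitrary spins. Section 3 proves Theorem 1, and Section 4 constructs the symmetry operators. Sections 5 and 6 prove Theorems 2 and 3. A lemma on Frobenius series is proved in the Appendix.

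## 2 Energy Spectrum

Here we reduce the degeneracies of the charges to algebraic conditions on the couplings. The spins $S_j\ge1/2$ are arbitrary and $h\neq0$.

Consider a singular point of

$$y''=Vy,\qquad V=\frac{\sigma}{u^2}+\sum_{i\ge-1}v_iu^i .$$

A solution $u^{-S}(1+O(u))$ without logarithms exists if and only if a certain polynomial $F(v_{-1},v_0,\dots)$ vanishes. We then call the point *log-free*. This property is unaffected by changes of variable and by rescaling $y$. If $v_i$ is given weight $i+2$, then $F$ is homogeneous of weight $2S+1$. For $S=1$,

$$F=\tfrac14v_{-1}^3-v_{-1}v_0+v_1. \tag{7}$$

**Lemma 1.**

1. $F$ contains the monomial $v_{-1}^{2S+1}$. For half-integer $S$ it also contains $v_0^{S+1/2}$.
2. For integer $S\ge1$, the monomials with $S$ factors other than $v_{-1}$ add up to $c\,v_0^{S-1}(\sigma v_1-2v_{-1}v_0)$, with $c\ne0$. All other monomials have fewer such factors.
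3. For integer $S$, $F$ vanishes identically in $v_0$ if and only if $v_{-1}=v_1=\dots=v_{2S-1}=0$.

Part 3 is the criterion of [9].

Put $\sigma_j=S_j(S_j+1)$. To numbers $E_0,\dots,E_N$ attach the equation

$$y''=Vy,\qquad V=h^2+\sum_{j=0}^N\Big[\frac{\sigma_j}{(z-z_j)^2}+\frac{2E_j}{z-z_j}\Big], \tag{8}$$

and let $F_j(E_0,\dots,E_N)$ be its polynomial $F$ at $z_j$. We use the following theorem of Feigin, Frenkel and Rybnikov (Corollary 5 in the arXiv version of [8], for $\mathfrak{sl}_2$).

*The algebra generated by $H_0,\dots,H_N$ has a cyclic vector, and its ideal of relations is generated by $F_0,\dots,F_N$.*

Our charges are Hermitian, so this algebra has no nilpotent elements. Consequently:

- the joint spectrum of all $N+1$ charges is simple;
- it consists of all common zeros of $F_0,\dots,F_N$;
- the Jacobian $\det(\partial F_j/\partial E_k)$ is nonzero at each common zero.

In particular, a joint level of $H_1,\dots,H_N$ has at most one state for each $m$.

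Now fix $E_1,\dots,E_N$ and vary $m$, so that $E_0=hm-\sum_{j\ge1}E_j$. Then $V=V_*+2hm/z$, where $V_*$ does not depend on $m$. Substituting $z=t^2$, $z_j=t_j^2$ and $y=t^{1/2}\psi$ gives

$$\psi''=(U+8hm)\psi,$$

$$U=4h^2t^2+\frac{\alpha^2-\frac14}{t^2}+\sum_{j=1}^N\Big[\frac{\sigma_j}{(t-t_j)^2}+\frac{\sigma_j}{(t+t_j)^2}+\frac{8E_jz_j+2\sigma_j}{t^2-z_j}\Big]. \tag{9}$$

Thus $m$ is the spectral parameter of a Schrödinger operator.

**Proposition 1.** A joint level has multiplicity at most $2K+1$. If its multiplicity exceeds $\max_{j\ge1}\lceil S_j\rceil$, then $S_1,\dots,S_N$ are integers, $E_j=-\sigma_j/(4z_j)$, and for every $j\ge1$

$$\partial_t^{\,r}\Big[U-\frac{\sigma_j}{(t-t_j)^2}\Big]_{t=t_j}=0,\qquad r=1,3,\dots,2S_j-1. \tag{10}$$

Conversely, these conditions produce a joint level of multiplicity exactly $2K+1$. Its energy is $h/(2K+1)$ times the sum of its values of $m$.

*Proof.* By Lemma 1, $F_0$ has degree $2K+1$ in $E_0$. This gives the upper bound.

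In (9), $m$ enters the Laurent expansion at $t_j$ only through the constant term. For half-integer $S_j$, the log-free condition at $t_j$ therefore has degree exactly $\lceil S_j\rceil$ in $m$. For integer $S_j$ it has degree at most $S_j$. A larger multiplicity forces it to vanish identically. By part 3 of Lemma 1, this happens precisely when the simple pole in (9) is absent and (10) holds.

Conversely, suppose $F_1,\dots,F_N$ vanish for all $E_0$. Then every root $E_0$ of $F_0$ gives an eigenstate. The Jacobian factorizes as

$$\frac{\partial F_0}{\partial E_0}\,\det\Big(\frac{\partial F_j}{\partial E_k}\Big)_{j,k\ge1}\ne0, \tag{11}$$

so the $2K+1$ roots are distinct. By weight, $F_0$ has no term $E_0^{2K}$. Hence the roots $E_0=hm-\sum_{j\ge1}E_j$ sum to zero, which gives the energy. ∎

Written out, the conditions $r=1$ and $r=3$ are

$$h^2=\frac{\alpha^2-\frac14+\sigma_j/8}{4z_j^2}+\sum_{k\ne0,j}\frac{\sigma_k(z_j+3z_k)}{2(z_j-z_k)^3}, \tag{12}$$

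$$0=\frac{\alpha^2-\frac14+\sigma_j/32}{z_j^3}+\sum_{k\ne0,j}\frac{2\sigma_k(z_j^2+10z_jz_k+5z_k^2)}{(z_j-z_k)^5}. \tag{13}$$

A spin $S_j$ imposes $S_j$ conditions but brings only one adjustable number, $hz_j$. The two counts balance when all the spins are 1.

## 3 Special Couplings

In this section we prove Theorem 1. For spins 1, Proposition 1 shows that any degenerate joint level has $E_j=-1/(2z_j)$ and multiplicity $2K+1$, and that it exists exactly when (12) holds. We must therefore find all real solutions of (12).

These are equilibrium conditions for a Calogero system of type $B_N$. The solution with all $z_j>0$ is classical [14], but we have to allow both signs. By rescaling the $z_j$ we may take $h=1/2$.

We use Crum's theorem [10] in the following form. Let $\psi_1,\psi_2$ solve $\psi''=(U+\lambda)\psi$ at $\lambda_1\ne\lambda_2$, let $W$ be their Wronskian, and replace $U$ by $U-2(\log W)''$.

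- For $\lambda\ne\lambda_1,\lambda_2$, the map $\psi\mapsto\mathrm{Wr}(\psi_1,\psi_2,\psi)/W$ is a bijection from the old solutions to the new ones.
- The functions $\psi_2/W$ and $\psi_1/W$ solve the new equation at $\lambda_1$ and $\lambda_2$ respectively.

**Existence.** The zeros $\xi_i$ of $A$ are positive and simple, and the zeros $\eta_i$ of $B$ are negative and simple. We have

$$\frac{\Omega_{p,q}}{AB}=1+\sum_i\frac1{x-\eta_i}-\sum_i\frac1{x-\xi_i}.$$

This function changes sign between consecutive $\xi_i$ and to the right of the largest one. It also changes sign between consecutive $\eta_i$ and to the left of the smallest one. That accounts for all $p+q$ zeros of $\Omega_{p,q}$.

Start from (9) with no satellite spins and with $K-1$ in place of $K$:

$$U_0=t^2+\frac{(2K-1)^2-\frac14}{t^2}.$$

This equation has the solutions

$$y_1=z^Ke^{-z/2}A(z)\quad(m=-K-p),\qquad y_2=z^Ke^{z/2}B(z)\quad(m=K+q).$$

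The corresponding $\psi_1,\psi_2$ have Wronskian $W=2t^{4K}\Omega_{p,q}(t^2)$. Since $(2K-1)^2+8K=\alpha^2$, the potential $U_0-2(\log W)''$ is exactly (9), with $\sigma_j=2$, $E_j=-1/(2z_j)$, and $z_j$ the zeros of $\Omega_{p,q}$. For all but two values of $m$, Crum's map shows that its solutions are meromorphic at every $t_j$. Hence $F_1,\dots,F_N$ vanish identically in $m$.

The degenerate sectors are those in which the origin is log-free as well. For $U_0$ this is so at $m=-K+1,\dots,K-1$, the spectrum of a single spin $K-1$ (an empty list if $K=1/2$). Crum's map creates no logarithms, so these sectors survive. At $m=-K-p$ and $m=K+q$, the solutions $\psi_2/W$ and $\psi_1/W$ have the smaller exponent $\frac12-\alpha$ and no logarithm.

We have found $2K+1$ sectors, so there are no others. Their values of $m$ add up to $q-p$, which gives the energy. In particular, the gap in $m$ noticed in [1] is the distance from a Darboux seed to the multiplet of spin $K-1$.

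**Completeness.** Let $z_1,\dots,z_N$ be any real solution of (12), and put $\tau(z)=\prod_j(z-z_j)$. Introduce the matrices

$$Z=\mathrm{diag}(z_j),\qquad C_{jk}=\frac1{z_j-z_k}\ \ (C_{jj}=0),\qquad M=\frac\alpha2Z^{-1}-C,$$

and the column vector $e$ with all entries 1. They satisfy

$$MZ-ZM=ee^T-1,\qquad MZ+ZM^T=\alpha-1+ee^T. \tag{14}$$

The first relation says that $(Z,M)$ is a Calogero–Moser pair, as in [15].

*Step 1. The only possible eigenvalues of $M$ are $\pm1/2$.*

Call a function $y$ *admissible* if near each $z_j$ it has the form

$$y=c_j\Big[\frac1{z-z_j}+\frac1{2z_j}\Big]+O(z-z_j).$$

Equivalently, $\psi$ has at most a simple pole at $t_j$ and no constant term there. By (10), $U=2(t-t_j)^{-2}+\mathrm{const}+O((t-t_j)^2)$, so $\psi''-U\psi$ has the same form as $\psi$. Thus the operator $\mathcal L=z(\partial_z^2-V_*)$ preserves admissibility. Equation (8) reads $\mathcal Ly=my$.

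For $s\in\mathbb C$, let $\mathcal W_s$ be the space of polynomials $Q$ for which $z^{-K}e^{sz}Q/\tau$ is admissible. Admissibility prescribes $Q'(z_j)$ as a multiple of $Q(z_j)$. These $N$ conditions are independent, so exactly $N$ degrees are missing from $\mathcal W_s$.

Because $-K$ is an exponent at the origin, $\mathcal L$ acts on $\mathcal W_s$. At infinity,

$$\mathcal L(z^ae^{sz})=\big[(s^2-\tfrac14)z+2sa+O(1/z)\big]z^ae^{sz}. \tag{15}$$

If $s^2\ne1/4$, then $\mathcal L$ raises every degree by one, so the missing degrees must be $0,\dots,N-1$.

On the other hand, for $\deg Q<N$ write $Q/\tau=\sum_jr_j/(z-z_j)$. Admissibility then becomes $Mr=sr$. So $s$ is an eigenvalue of $M$ only if $s^2=1/4$.

*Step 2. No eigenvector of $M^T$ is orthogonal to $e$.*

This is the only step that uses the reality of the $z_j$. Changing $Z$ to $-Z$ changes $M$ to $-M$, so it suffices to treat the eigenvalue $1/2$. Using $C^T=-C$, we find

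$$T:=(M-\tfrac12)^TZ(M-\tfrac12)=\tfrac14\alpha^2Z^{-1}-\tfrac12\alpha-(C-\tfrac12)Z(C+\tfrac12),$$

$$T+\alpha=(M+\tfrac12)Z(M+\tfrac12)^T.$$

Suppose $k$ of the $z_j$ are negative. By the first formula, $T$ has at most $k$ negative eigenvalues. By the second, $T+\alpha$ has at most $N-k$ positive eigenvalues, so at least $k$ eigenvalues of $T$ are $\le-\alpha$. Therefore $T$ has no eigenvalue in $(-\alpha,0)$.

Now suppose $M^T\ell=\ell/2$ and $e^T\ell=0$, with $\ell\neq0$. By (14),

$$(T+\alpha)\ell=(M+\tfrac12)Z\ell=(\alpha-1)\ell .$$

Hence $T\ell=-\ell$. This is impossible because $\alpha\ge2$.

*Step 3. The lowest degrees in $\mathcal W_{\pm1/2}$.*

Let $p$ and $q$ be the algebraic multiplicities of the eigenvalues $1/2$ and $-1/2$, so that $p+q=N$. We claim that the lowest degree in $\mathcal W_{1/2}$ is $N-p=q$. If $p=0$, the missing degrees are $0,\dots,N-1$ and the claim holds.

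If $p>0$, Step 2 shows that the eigenspace is one-dimensional, so there is a single Jordan block. Let $r$ and $\ell$ be the eigenvectors of $M$ and $M^T$. Let $k$ be the least index with $e^TZ^kr\ne0$. The polynomial attached to $r$ then has degree $N-k-1$. The first relation in (14) gives

$$(M-\tfrac12)Z^ir=-iZ^{i-1}r\qquad(1\le i\le k),$$

$$(M-\tfrac12)Z^{k+1}r=-(k+1)Z^kr+(e^TZ^kr)\,e .$$

Multiplying the last equation by $\ell^T$ yields

$$(k+1)\,\ell^TZ^kr=(\ell^Te)(e^TZ^kr)\ne0 .$$

Thus $Z^kr$ is not in the range of $M-\frac12$. The Jordan chain $r,Zr,\dots,Z^kr$ is therefore complete, and $p=k+1$. This proves the claim. In the same way, the lowest degree in $\mathcal W_{-1/2}$ is $p$.

*Step 4. Identification of $\tau$.*

Let $Q_\pm$ be the elements of lowest degree in $\mathcal W_{\pm1/2}$. By (15), $\mathcal L$ does not raise degrees on these spaces. Hence $y_\pm=z^{-K}e^{\pm z/2}Q_\pm/\tau$ solve (8), with $m=-K-p$ for $y_+$ and $m=K+q$ for $y_-$. Their Wronskian is

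$$y_-y_+'-y_-'y_+=z^{-2K}\tau^{-2}\,\big[Q_-Q_++Q_-Q_+'-Q_-'Q_+\big].$$

The bracket has degree $N$, and admissibility makes it vanish at every $z_j$. It is therefore proportional to $\tau$.

Apply Crum's theorem to $y_\pm$. The Wronskian is proportional to $t^{-4K}/\tau(t^2)$, so the new potential is $U_0$. The new solutions are $z^Ke^{-z/2}Q_-$ at $m=-K-p$ and $z^Ke^{z/2}Q_+$ at $m=K+q$. Thus $Q_-(z)$ and $Q_+(-z)$ are polynomial solutions of Laguerre's equation with parameter $2K-1$.

It follows that $Q_-\propto A$ and $Q_+\propto B$, so the bracket is proportional to (3). Hence $\tau\propto\Omega_{p,q}$, and Theorem 1 is proved. ∎

## 4 Symmetries

We now write down operators that connect the degenerate states of Theorem 1. Following [1], we look for them in the form $\Pi Y\Pi$, where $\Pi$ is an unnormalized projector.

Put $\varepsilon_j=H_j+1/(2z_j)$ for $j\ge1$. The constant Laurent coefficient of (8) at $z_j$ becomes the operator

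$$\hat v_j=h^2+\sum_{k\ne j}\Big[\frac{\sigma_k}{(z_j-z_k)^2}+\frac{2H_k}{z_j-z_k}\Big],$$

where the sum includes $k=0$. At fixed $m$, shifting $E_k$ by $\varepsilon_k$ changes $V$ by $2\varepsilon_kz_k/[z(z-z_k)]$. Substituting this into (7) and using (12), the relations $F_j=0$ become $\sum_{k=1}^N\Phi_{jk}\varepsilon_k=0$, where

$$\Phi_{jj}=H_j^2-\frac{H_j}{2z_j}+\frac1{4z_j^2}-\hat v_j,\qquad \Phi_{jk}=-\frac{z_k}{z_j(z_j-z_k)^2}\quad(k\ne j).$$

The entries of $\Phi$ commute. By Cramer's rule, the operator

$$\Pi=\det\Phi$$

satisfies $\Pi\varepsilon_k=0$ for all $k$. It therefore annihilates every eigenstate outside the degenerate level.

On the level itself, $2\Phi$ is the matrix of derivatives of $F_1,\dots,F_N$ with respect to $E_1,\dots,E_N$. By (11), $\Pi$ is nonzero on each of the $2K+1$ states. For $N=1$ and $z_1=1$,

$$\Pi=(H+\tfrac12)(H+1)-(2K+1)(K+G_z+\tfrac12),$$

which is the operator of [1] up to sign.

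For any $Y$, the operator $\Pi Y\Pi$ commutes with $H_1,\dots,H_N$, and every operator on the level arises in this way. Order the values of $m$ as $m_0<\dots<m_{2K}$. Restricting $\Pi$ to the sector $m_i$ and normalizing gives the projector $P_i$ onto one state.

Choose $Y_i$ with $P_{i+1}Y_iP_i\ne0$. A suitable transition between two product states will always do. Let $X_i$ be $P_{i+1}Y_iP_i$ scaled to unit norm. Then

$$J_z=\sum_i(i-K)P_i,\qquad J_+=J_-^\dagger=\sum_i\sqrt{(i+1)(2K-i)}\;X_i$$

generate an $SU(2)$ that commutes with $H_1,\dots,H_N$. The degenerate level carries spin $K$, and all other eigenstates are singlets. The same two formulas apply to the kernel in Theorem 2.

## 5 Higher Spins

Here we show that the degeneracy is not confined to spin 1.

An example exists even with isotropic exchange, once a third spin is present. Take

$$K=3,\quad S_1=2,\quad S_2=1,\quad h=\tfrac12,\quad z_1=6,\quad z_2=14 .$$

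Equations (12) read $\frac14=\frac{11}{32}-\frac3{32}$ and $\frac14=\frac1{16}+\frac3{16}$. Equation (13) for $j=1$ reads $0=\frac{29}{128}-\frac{29}{128}$. By Proposition 1, the Hamiltonian

$$21(S_1^z+S_2^z)+7\,\mathbf K\cdot\mathbf S_1+3\,\mathbf K\cdot\mathbf S_2$$

has a sevenfold joint level at energy $-12$. The couplings come from $\mathrm{Wr}(L_1^{(5)},L_4^{(5)})\propto(x-6)^3(x-14)$. Multiple zeros of this kind were pointed out in [12].

To reach every integer $S$ we turn to (6). Put $n=K+m$ and $\Delta_1=\Delta-D$. In the sector $m$, the eigenvalue $s$ of $S_z$ runs over

$$\max(-S,\,n-2K)\le s\le\min(S,\,n). \tag{16}$$

The block is tridiagonal with nonzero off-diagonal entries, so its eigenvalues are simple. After rescaling the basis, the eigenvalue equation is

$$a_s\psi_{s+1}+\big[(\Delta m+h)s-\Delta_1s^2-E\big]\psi_s+c_{s-1}\psi_{s-1}=0, \tag{17}$$

$$a_s=\tfrac12(S-s)(S+s+1),\qquad c_s=\tfrac12(n-s)(\alpha-n+s).$$

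Imposed for all $s\in S+\mathbb Z$, this recursion is a differential equation for $f=\sum_s\psi_su^s$. With $R=1+2\Delta_1u+u^2$, it reads

$$u^2Rf''-2u^2\big[\Delta m+h-\Delta_1+(m-1)u\big]f'-\big[\sigma-2Eu+n(\alpha-n)u^2\big]f=0. \tag{18}$$

The system (17) on the range $-S\le s\le S$ is singular exactly when $u=0$ is log-free. On the range $n-2K\le s\le n$ it is singular exactly when $u=\infty$ is log-free. Since $a_S=a_{-S-1}=c_n=c_{n-\alpha}=0$, both systems are block triangular and contain the physical block (16). We conclude:

- if $E$ is an eigenvalue in the sector $m$, then both $u=0$ and $u=\infty$ are log-free;
- if $|m|\le K-S$, then $E$ is an eigenvalue as soon as $u=0$ is log-free.

**Proof of Theorem 2.** We have $H_*=\sqrt2\,(H-E)$ for

$$\Delta=\frac1{\sqrt2},\qquad D=-\frac1{2\sqrt2},\qquad h=\frac{\alpha}{2\sqrt2},\qquad E=-\frac{\sigma}{2\sqrt2}.$$

With $u=\sqrt2\,w$, equation (18) becomes

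$$w^2(1+w)(1+2w)f''-2w^2\big[n-1+2(n-K-1)w\big]f'-\big[\sigma(1+w)+2n(\alpha-n)w^2\big]f=0 .$$

The substitution $f=(1+w)^ng(x)$, $x=w/(1+w)$, turns it into

$$x^2(1-x^2)g''+4Kx^3g'+\big[n(n-4K-1)x^2-\sigma\big]g=0. \tag{19}$$

This equation is invariant under $x\to-x$. The reflection is the mechanism behind the degeneracy: for integer $S$, the two exponents $-S$ and $S+1$ have opposite parity, so they cannot resonate. Explicitly, for every $n$ there is the solution

$$g=x^{-S}\,{}_2F_1\big(\beta_1,\beta_2;\tfrac12-S;x^2\big),\qquad\beta_1=-\frac{n+S}2,\quad\beta_2=\frac{n-S-4K-1}2. \tag{20}$$

*Sectors in (5) have a zero mode.* Let $\psi_s$ be the coefficients of the function $f$ obtained from (20). Note that

$$(1+w)^nx^s=w^s(1+w)^{n-s}. \tag{21}$$

If $n<S$, then $n+S$ is even and (20) terminates at $x^n$. By (21), $\psi_{n+1}=0$. If $n\ge S$, we have $a_S=0$ instead. At the lower end of (16), either $\psi_{-S-1}=0$ or the relevant coefficient is $c_{n-\alpha}=0$. In all cases the restriction of $\psi$ to (16) solves the physical block.

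We must show that this restriction is nonzero. That is clear when (16) contains $s=-S$. Otherwise, suppose it vanishes. Then the truncated sum $\sum_{s=-S}^{n-\alpha}\psi_su^s$ solves (18) exactly. By (21), it corresponds to a nonzero Laurent polynomial $\tilde g$ that solves (19), has powers between $x^{-S}$ and $x^n$, and is divisible by $(1-x)^\alpha$.

The highest power of a Laurent polynomial solution of (19) is either $n$ or $4K+1-n$. The latter exceeds $n$, because $n\le2K$. So a solution with highest power at most $n$ is unique up to scale, and hence $\tilde g(-x)=\pm\tilde g(x)$.

It follows that $(1-x^2)^\alpha$ divides the polynomial $x^S\tilde g$. But that polynomial has degree $n+S\le4K<2\alpha$, a contradiction.

*Other sectors have none.* With $\Lambda=K_++S_+/\sqrt2$, direct expansion gives

$$H_*=\Lambda^\dagger\Lambda+(K+K_z+1)(G_z-K).$$

Hence $H_*$ is positive definite for $n>2K$. The sectors $S\le n\le2K$ all belong to (5), so it remains to consider $n<S$.

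A zero mode requires $u=\infty$, that is $x=1$, to be log-free. There the hypergeometric equation of (20) has exponents $0$ and $\alpha$. The coefficients of its series in $1-x^2$ obey

$$(k+1)(k+1-\alpha)\,g_{k+1}=(k+\beta_1)(k+\beta_2)\,g_k .$$

So the point is log-free only if $-\beta_1$ or $-\beta_2$ lies in $\{0,1,\dots,2K\}$. The second option needs $n>S$. The first says that $n+S\in\{0,2,\dots,4K\}$, which is (5).

Finally we count the sectors in (5). For $S\le2K$ there are $S$ values with $n<S$ and $2K-S+1$ values with $n\ge S$. For $S>2K$ the values are $n=-S,-S+2,\dots,4K-S$. In both cases the total is $2K+1$. ∎

## 6 Anisotropic Exchange

In this section we prove Theorem 3. Removing the first derivative from (18) gives $y''=(m^2V_2+mV_1+V_0)y$, where

$$V_2=\frac{2Du+\Delta^2-1}{R^2},\qquad V_1=\frac{2h(u+\Delta)}{R^2},$$

$$V_0=\frac{h^2+1-\Delta_1^2}{R^2}+\frac{K(K+1)}R+\frac{\sigma-2Eu}{u^2R}.$$

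At $u=0$, the coefficient $v_{-1}=-2E-2\Delta_1\sigma$ does not depend on $m$. The other $v_i$ have degree at most 2 in $m$, and $v_0$ has degree exactly 2 because $\Delta^2\ne1$.

By Lemma 1, $F$ has degree exactly $2S+1$ in $m$ for half-integer $S$, and degree at most $2S$ for integer $S$. A multiplicity above $2S+1$ therefore requires $S$ to be an integer and $F$ to vanish identically. Conversely, $F\equiv0$ gives the eigenvalue $E$ in all sectors $|m|\le K-S$. It remains to solve $F\equiv0$.

By part 2 of Lemma 1, the combination $\sigma v_1-2v_{-1}v_0$ must be independent of $m$. That is,

$$\sigma V_i'(0)=2v_{-1}V_i(0),\qquad i=1,2. \tag{22}$$

Eliminating $v_{-1}$ gives $h(\Delta^2-1-2D\Delta)=0$. Hence $\Delta\ne0$ and $D=(\Delta^2-1)/(2\Delta)$. Then $R=(u+\Delta)(u+1/\Delta)$ and $V_1=(h/D)V_2$, and (22) reduces to $E=-\sigma/(4\Delta)$.

The equation now depends on $m$ only through $\lambda=m^2+hm/D$. Define $t$ by

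$$\cot^2t=-\frac{u+\Delta}{2D},$$

so that $V_2\,(du/dt)^2=-4$. The point $u=0$ corresponds to $t=\pm t_0$, where

$$X:=\cot^2t_0=\frac{\Delta^2}{1-\Delta^2}\ne0,-1 .$$

Here $t_0$ may be complex. The function $\psi=(du/dt)^{-1/2}y$ satisfies $\psi''=(U-4\lambda)\psi$, with $U$ rational in $\cot^2t$.

The potential $U$ is bounded at $u=-1/\Delta$. The exponent differences at $u=\infty$, $u=-\Delta$ and $u=0$ are $\alpha$, $\nu=|h/D|$ and $2S+1$. The residue of $U$ at $t_0$ is proportional to $2v_{-1}V_2(0)-\sigma V_2'(0)$, which vanishes by (22). These data fix $U$ up to a constant. With $\varphi(t)=1/\sin^2t$,

$$U=(\alpha^2-\tfrac14)\,\varphi(t)+(\nu^2-\tfrac14)\,\varphi(t+\tfrac\pi2)+\sigma\big[\varphi(t-t_0)+\varphi(t+t_0)\big]+\mathrm{const}.$$

Apply part 3 of Lemma 1 and the identity $4\varphi(2t)=\varphi(t)+\varphi(t+\frac\pi2)$. We find that $F\equiv0$ if and only if, for $r=1,3,\dots,2S-1$,

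$$\Big(\alpha^2-\tfrac14+\frac\sigma{2^{r+2}}\Big)\varphi^{(r)}(t_0)+\Big(\nu^2-\tfrac14+\frac\sigma{2^{r+2}}\Big)\varphi^{(r)}(t_0+\tfrac\pi2)=0. \tag{23}$$

For $r=1,3,5$, the derivative $\varphi^{(r)}(t)$ is a constant times $\cot t\,(1+\cot^2t)\,\rho_r(\cot^2t)$, where

$$\rho_1=1,\qquad\rho_3(X)=2+3X,\qquad\rho_5(X)=17+60X+45X^2 .$$

For these $r$, condition (23) becomes

$$\Big(\nu^2-\tfrac14+\frac\sigma{2^{r+2}}\Big)\rho_r(1/X)=X^2\Big(\alpha^2-\tfrac14+\frac\sigma{2^{r+2}}\Big)\rho_r(X). \tag{24}$$

We also have $D=-\Delta/(2X)$, so $h=\pm\Delta\nu/(2X)$. There are four cases.

*The case $S=1$.* The only condition is $\nu^2=X^2\alpha^2$. This is (a).

*The case $X=1$.* The condition $r=1$ gives $\nu=\alpha$. We may take $t_0=\pi/4$, and then all the conditions (23) hold by reflection about $t_0$. This is (b).

*The case $S=2$, $X\ne1$.* For any $S\ge2$, eliminating $\nu$ between $r=1$ and $r=3$ and dividing by $1-X^2$ gives

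$$32X^2(\alpha^2-\tfrac14)=\sigma(3-X)(1+X). \tag{25}$$

For $\sigma=6$ this is $16\alpha^2X^2=(X+3)^2$. The root $X=-3/(4\alpha+1)$ makes $\Delta^2=X/(1+X)$ negative. The other root, $X=3/(4\alpha-1)$, gives $\Delta^2=3/(8K+6)$ and $\nu=(3X+1)/4$. This is (c).

*The case $S\ge3$, $X\ne1$.* Using the condition $r=1$ and (25) in the condition $r=5$, we obtain

$$4(3X^2+2X+3)(3X^2+4X+3)=45X^4+60X^3+62X^2+60X+45 .$$

This factorizes as $(X+1)^2(3X-1)(X-3)=0$. By (25), $X=3$ requires $\alpha=1/2$, and $X=1/3$ requires $\alpha=S+1/2$. Both are impossible, because $\alpha$ and $S$ are integers. ∎

## 7 Conclusion

The Happer degeneracy occurs because a singular point of a differential equation is free of logarithms for every value of $m$. A spin $S$ imposes $S$ conditions for this to happen. For any number of spins 1 the conditions can be met, and Theorem 1 lists all the ways to do so. For higher integer spins, the anisotropy in (4) supplies a reflection that meets all the conditions at once. This gives an exactly degenerate Hamiltonian of the kind sought in [6], although the change from (1) is not small.

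Three matters are left open. Theorem 1 classifies joint levels, and does not exclude further accidental coincidences in the spectrum of the single operator (2). Theorem 3 does not cover $\Delta^2=1$ or $h=0$. Finally, we do not know all the real solutions of (10) with some $S_j\ge2$; the example in Section 5 shows that they exist.

## Appendix: Absence of Logarithms

Here we prove Lemma 1. Substituting $y=u^{-S}\sum_ny_nu^n$ with $y_0=1$ gives

$$n(n-2S-1)\,y_n=\sum_{i\ge-1}v_i\,y_{n-i-2}.$$

The obstruction $F$ is the right-hand side at $n=2S+1$. By induction, $y_n$ has weight $n$, so $F$ has weight $2S+1$. Keeping only $v_{-1}$, or only $v_0$, proves part 1.

Let $S$ be an integer, and let $V_e$ be the even part of $V$. The equation $y''=V_ey$ has a solution $y_e=u^{-S}(1+O(u^2))$ of definite parity. The series $y$, truncated at $n=2S$, satisfies

$$y''-Vy=-Fu^{S-1}+O(u^S).$$

The expression $y_e(y''-V_ey)$ is a total derivative and has no residue. Therefore

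$$F=\operatorname{Res}\big[\,y_e\,y\,(V-V_e)\big].$$

Hence the coefficient of $v_{2r-1}v_0^{S-r}$ in $F$ is $b_{S-r}$, where the numbers $b_k$ are defined by

$$y_e^2=\sum_kb_kv_0^ku^{2k-2S}\qquad\text{for }V_e=\sigma/u^2+v_0 .$$

The square $w=y_e^2$ obeys $w'''=4V_ew'+2V_e'w$. With $d=2k-2S$, this gives

$$(d-1)(d+2S)(d-2S-2)\,b_k=4(d-2)\,b_{k-1}.$$

Thus $b_k\ne0$ for $0\le k\le S$, and $\sigma b_S=-2b_{S-1}$.

By weight, the only monomials with $S$ factors other than $v_{-1}$ are $v_1v_0^{S-1}$ and $v_{-1}v_0^S$, and none has more. This proves part 2.

Every monomial of $F$ has odd weight, so it contains one of $v_{-1},v_1,\dots,v_{2S-1}$. If all of these vanish, then $F=0$. Otherwise, let $v_{2r-1}$ be the first nonzero one. The leading term of $F$ in $v_0$ is then $b_{S-r}v_{2r-1}v_0^{S-r}$, which is nonzero. This proves part 3. ∎
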